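\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem*{remark*}{Remark}

\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Ctwo}{{C_2}}
\newcommand{\sZ}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}

\title[Geometric cohomology frames]{An additive proof of van Hamel's theorem on geometric cohomology frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of van Hamel builds a cohomology frame, in the sense of Hausmann, Holm and Puppe, on a topological manifold with involution. The frame comes from invariant cycles whose codimension is halved on passing to fixed points.

We give a short proof of the whole theorem, for compact and non-compact manifolds. It rests on one classical observation: equivariant lifts of a cohomology basis restrict to a basis for the fixed set. Applied to the germ of a cycle at a point, where the basis has a single element, this gives the conjugation relation. Applied to the manifold, it leaves two nested filtrations to be compared, and in the compact case a count of dimensions does that.
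\end{abstract}

\maketitle

Consider a space $X$ on which the group $\Ctwo=\{1,\tau\}$ acts, with fixed set $X^\tau$. All cohomology in this note has coefficients in $\Ff_2$. The Borel cohomology $H^*_\Ctwo(X)=H^*(E\Ctwo\times_\Ctwo X)$ is a module over $H^*(B\Ctwo)=\Ff_2[u]$, where $\deg u=1$. Forgetting the action and restricting to the fixed set give maps
\[
\rho\colon H^*_\Ctwo(X)\to H^*(X),\qquad
r\colon H^*_\Ctwo(X)\to H^*(X^\tau)[u].
\]

Suppose that $H^{\mathrm{odd}}(X)=0$. Following Hausmann, Holm and Puppe \cite{HHP}, a \emph{cohomology frame} consists of additive isomorphisms $\kappa\colon H^{2k}(X)\to H^k(X^\tau)$ and additive sections $\sigma\colon H^{2k}(X)\to H^{2k}_\Ctwo(X)$ of $\rho$, for all $k\geq0$, which satisfy the \emph{conjugation relation}
\begin{equation}\label{eq:conj}
r\sigma(a)=\kappa(a)u^k+(\text{terms of lower degree in }u),
\qquad a\in H^{2k}(X).
\end{equation}
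A space with a frame is called a \emph{conjugation space}. The model is a complex Grassmannian under complex conjugation, where $\kappa$ takes each Schubert class to its real counterpart. Borel and Haefliger \cite[Prop.~5.15]{BH} had obtained such isomorphisms by taking real points of analytic cycles. Van Hamel \cite{vH} showed that this construction is topological and that it yields a frame.

Our purpose is to give a simpler proof of his result, which is the following.

\begin{maintheorem}[van Hamel]
Let $\tau$ be a locally linear involution of a connected topological manifold $X$, compact or not. Assume \textup{(A)} and \textup{(B)}:
\begin{itemize}
\item[(A)] $X$ has no cohomology in odd degrees.
\item[(B)] Each $H^{2k}(X)$ has a basis $([Z])_{Z\in\sZ^k}$, where $\sZ^k$ is a set of good equivariant singular subvarieties of codimension type $(2k,k)$ that have Thom classes.
\end{itemize}
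Then the classes $[Z^\tau]$ and $[Z]_\Ctwo$ exist for all these $Z$. The linear maps given by
\[
\kappa([Z])=[Z^\tau],\qquad \sigma([Z])=[Z]_\Ctwo
\]
are a cohomology frame, provided that:
\begin{itemize}
\item[(C)] The family $([Z^\tau])_{Z\in\sZ^k}$ is linearly independent in $H^k(X^\tau)$ for all $k$, or it spans $H^k(X^\tau)$ for all $k$.
\end{itemize}
For compact $X$, condition \textup{(C)} follows from \textup{(A)} and \textup{(B)}.
\end{maintheorem}

The proof in \cite{vH} constructs $[Z]_\Ctwo$ with a spectral sequence and then has three separate arguments. The first proves \eqref{eq:conj}: it localises the equivariant Thom isomorphism of a submanifold, deduces that cup product with a leading coefficient is again an isomorphism, and carries the result over to singular subvarieties. The second treats (C) by means of a filtered isomorphism $H^*(X)\cong H^*(X^\tau)$. The third treats compact $X$ by equivariant intersection products.

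We keep the second argument and show that it makes the other two unnecessary. The isomorphism behind it (Lemma~\ref{lem:smith}) also holds for germs. At a nonsingular fixed point of a cycle it is an isomorphism between two copies of $\Ff_2$, and this proves \eqref{eq:conj} directly for singular cycles (Corollary~\ref{cor:thom}). For compact $X$, the symmetry of Betti numbers forces the two filtrations to agree. Thus we need no equivariant Thom isomorphism, no spectral sequence, and no product other than multiplication by $u$. The only equivariant inputs are the exact sequence of a double cover and Borel's theorem that $r$ is bijective in high degrees.

Section~\ref{sec:thom} contains the definitions, the lemma and its corollary. Section~\ref{sec:proof} proves the theorem, and with it a numerical form of (C) in terms of the mod~$2$ Betti numbers $b_i$.

\begin{corollary*}
If \textup{(A)} and \textup{(B)} hold and $\dim H^*(X)<\infty$, then
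\[
\sum_k k\,b_k(X^\tau)\geq\sum_k k\,b_{2k}(X),
\]
with equality if and only if \textup{(C)} holds.
\end{corollary*}

\begin{remark*}
Other proofs are known under stronger hypotheses. Krasnov \cite{Kr} treated real projective varieties. Feh\'er and Matszangosz \cite[Th.~4.1]{FM} adapted van Hamel's proof to smooth compact manifolds, allowing circle actions as well; their local step uses normal bundles and Quillen's excess intersection formula. For algebraic cycles, Benoist and Wittenberg \cite[Th.~1.18]{BW} give a finer version of Corollary~\ref{cor:thom} involving Steenrod squares. None of these results is used below.
\end{remark*}

\section{Thom classes and their germs}\label{sec:thom}

Manifolds are paracompact, Hausdorff, of finite dimension and without boundary. We first recall the non-equivariant notions in the theorem, which go back to \cite[\S2]{BH}.

A closed subset $Z$ of a manifold $Y$ is a \emph{singular subvariety of codimension $c$} if it has a \emph{fat open}. This is an open subset $U$ of $Z$ which is a submanifold of codimension $c$ in $Y$, and whose complement $\Sigma=Z\setminus U$ meets each component $Y_i$ of $Y$ in a set of cohomological dimension less than $\dim Y_i-c$. Write $P$ for the pair $(Y,Y\setminus Z)$. The cohomology of its \emph{germ} $P_x$ at a point $x$ is
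\[
H^*(P_x)=\varinjlim_N H^*(N,N\setminus Z),
\]
where $N$ runs over the open neighbourhoods of $x$. The following facts are standard.
\begin{itemize}
\item[(T1)] $H^i(P)=0$ for $i<c$.
\item[(T2)] For $x\in U$, the space $H^*(P_x)$ is one-dimensional and lies in degree $c$.
\item[(T3)] At most one class in $H^c(P)$ has a nonzero germ at every point of $U$. When it exists, it is the \emph{Thom class} $[Z]$. This notion does not depend on $U$.
\end{itemize}
Indeed, Alexander--Lefschetz duality gives $H^i(Y,Y\setminus\Sigma)=0$ for $i\leq c$. So the restriction
\[
H^i(P)\to H^i(Y\setminus\Sigma,Y\setminus Z)\cong H^{i-c}(U)
\]
is injective for $i\leq c$. The isomorphism on the right, again given by duality, holds in all degrees and commutes with restriction to open subsets. This gives (T1) and (T2). It also identifies the germs along $U$ of a class of degree $c$ with the values of a locally constant function $U\to\Ff_2$. The usual definition of $[Z]$ asks that this function be $1$. Finally, the intersection of two fat opens is dense in both for reasons of dimension, so the choice of $U$ does not matter.

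\subsection{Equivariant Thom classes and fixed points}

Let $X$ be an $n$-manifold with a locally linear involution $\tau$, so that $X^\tau$ is a manifold. An invariant singular subvariety $Z\subset X$ of codimension $c$ is \emph{good equivariant of codimension type $(c,c')$} if, for some fat open $U$ of $Z$, the set $Z^\tau$ is a singular subvariety of codimension $c'$ in $X^\tau$ with fat open $U^\tau=U\cap X^\tau$. (In \cite{vH} fat opens must also be nonempty, and $\tau$ must be locally linear on the pair $U\subset X$. We need neither condition.)

For any closed invariant subset $Z\subset X$, put
\[
P=(X,X\setminus Z),\qquad P^\tau=(X^\tau,X^\tau\setminus Z^\tau).
\]
A fixed point $x$ has arbitrarily small invariant neighbourhoods, and we define $H^*_\Ctwo(P_x)$ as the direct limit over these. Let $Q$ stand for $P$ or $P_x$, and $Q^\tau$ for $P^\tau$ or $P^\tau_x$ accordingly. Applying $r$ and then setting $u=1$ gives a linear map
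\[
\phi\colon H^*_\Ctwo(Q)\to H^*(Q^\tau),\qquad \phi(uy)=\phi(y).
\]
We use two classical facts.
\begin{itemize}
\item[(G)] There is an exact sequence, in which $\rho\circ\tr=1+\tau^*$:
\[
\cdots\to H^{m-1}_\Ctwo(Q)\xrightarrow{\,u\,}H^m_\Ctwo(Q)
\xrightarrow{\,\rho\,}H^m(Q)\xrightarrow{\tr}H^m_\Ctwo(Q)\xrightarrow{\,u\,}\cdots
\]
\item[(L)] For $m>n+1$, the map $\phi\colon H^m_\Ctwo(Q)\to H^*(Q^\tau)$ is bijective.
\end{itemize}
For pairs, (G) is the Gysin, or transfer, sequence of the double cover $E\Ctwo\times X\to E\Ctwo\times_\Ctwo X$; see \cite[\S4.3]{Ha}. Borel's theorem \cite[Th.~VII.1.5]{Br} says that $r\colon H^m_\Ctwo(N)\to H^m_\Ctwo(N^\tau)$ is bijective for $m>n$, for every invariant open $N\subset X$. The five lemma then gives (L) for the pairs $(N,N\setminus Z)$, since they and their fixed pairs have no ordinary cohomology above degree $n+1$. Both facts pass to germs because direct limits are exact.

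\begin{lemma}\label{lem:smith}
If $s\colon H^*(Q)\to H^*_\Ctwo(Q)$ is a degree-preserving linear section of $\rho$, then $\phi s\colon H^*(Q)\to H^*(Q^\tau)$ is bijective.
\end{lemma}

\begin{proof}
Since $\rho$ is onto, (G) shows that $u$ is injective and that $H^m_\Ctwo(Q)=sH^m(Q)\oplus uH^{m-1}_\Ctwo(Q)$. By induction on $m$, the map
\[
\bigoplus_{i\leq m}H^i(Q)\to H^m_\Ctwo(Q),\qquad
(a_i)\mapsto\sum_i u^{m-i}s(a_i)
\]
is bijective. Take $m=n+2$ and compose with the bijection in (L). The result is $\phi s$.
\end{proof}

\begin{corollary}\label{cor:thom}
Let $Z\subset X$ be good equivariant of codimension type $(c,c')$, with a Thom class $[Z]$. Then:
\begin{itemize}
\item[(i)] there is a unique $[Z]_\Ctwo\in H^c_\Ctwo(P)$ with $\rho([Z]_\Ctwo)=[Z]$, called the equivariant Thom class;
\item[(ii)] $Z^\tau$ has a Thom class, and $\phi([Z]_\Ctwo)\in[Z^\tau]+H^{>c'}(P^\tau)$.
\end{itemize}
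\end{corollary}

\begin{proof}
(i) By (T1) and (G), we have $H^m_\Ctwo(P)=uH^{m-1}_\Ctwo(P)$ for $m<c$. So these groups vanish, and $\rho$ is injective in degree $c$. By (T3), $\tau^*[Z]=[Z]$, that is, $\rho(\tr[Z])=0$. Hence $\tr[Z]=0$, and $[Z]$ has exactly one lift.

(ii) Let $x\in U^\tau$. By (T2), the germ of $[Z]$ is a basis of $H^*(P_x)$. Sending it to the germ of $[Z]_\Ctwo$ defines a section of $\rho$, so Lemma~\ref{lem:smith} shows that $\phi([Z]_\Ctwo)$ has a nonzero germ at $x$. By (T2) for $Z^\tau$, that germ lies in degree $c'$. Thus the component of $\phi([Z]_\Ctwo)$ of degree $c'$ has a nonzero germ at every point of $U^\tau$, which makes it the Thom class of $Z^\tau$. The components of lower degree vanish by (T1).
\end{proof}

\begin{remarks}
(i) For spaces, Lemma~\ref{lem:smith} is a standard part of Borel's approach to Smith theory \cite{Bo}. It appears in \cite[\S2]{vH} together with the filtrations used below, and our treatment of (C) spells out the argument given there. Setting $u=1$ and filtering the cohomology of the fixed set is also the basis of Kalinin's theory; see \cite[\S2]{KR}.

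(ii) Smith theory for local cohomology is also old. It is used in \cite{Bo} to study fixed sets in cohomology manifolds, and Treumann \cite{Tr} develops a version for sheaves. The point here is that it identifies $[Z^\tau]$ with no computation.

(iii) The last step of Section~\ref{sec:proof} uses the principle that nested filtrations with the same symmetry of dimensions are equal. This is familiar from work on the $P=W$ conjecture, for instance \cite{MS}.
\end{remarks}

\section{Proof of the theorem}\label{sec:proof}

Assume (A) and (B), and let $n=\dim X$. From now on $[Z]$, $[Z]_\Ctwo$ and $[Z^\tau]$ denote the images of these classes in absolute cohomology, as they do in the theorem. By Corollary~\ref{cor:thom}, the maps $\kappa$ and $\sigma$ are defined, $\sigma$ is a section of $\rho$, and
\begin{equation}\label{eq:lead}
\phi\sigma(a)\in\kappa(a)+H^{>k}(X^\tau)\qquad\text{for }a\in H^{2k}(X).
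\end{equation}
The component of $\phi\sigma(a)$ of degree $i$ is the coefficient of $u^{2k-i}$ in $r\sigma(a)$. So \eqref{eq:lead} is the conjugation relation \eqref{eq:conj}. It remains to show that $\kappa$ is bijective if (C) holds or if $X$ is compact; bijectivity in turn implies (C).

By Lemma~\ref{lem:smith} for $Q=(X,\emptyset)$, the map $\phi\sigma$ is a bijection from $H^*(X)$ to $E=H^*(X^\tau)$. Filter $E$ in two ways:
\[
V_k=\phi\sigma\bigl(H^{\geq2k}(X)\bigr),\qquad W_k=H^{\geq k}(X^\tau).
\]
Both equal $E$ for $k=0$ and vanish for $k>n$. By \eqref{eq:lead} we have $V_k\subset W_k$, and $\kappa$ is identified with the induced maps $V_k/V_{k+1}\to W_k/W_{k+1}$. It therefore suffices to prove that $V_k=W_k$ for all $k$.

\smallskip
\emph{The classes $[Z^\tau]$ are independent.} Then $\kappa$ is injective, so $V_{k+1}=V_k\cap W_{k+1}$. Equality follows by induction upwards from $k=0$.

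\smallskip
\emph{The classes $[Z^\tau]$ span.} Then $\kappa$ is surjective, so $W_k=V_k+W_{k+1}$. Equality follows by induction downwards from $k=n+1$. Neither induction needs $E$ to be finite-dimensional.

\smallskip
\emph{The manifold $X$ is compact.} The closed manifold $X^\tau$ is connected, because $H^0(X^\tau)=E/W_1$ is a quotient of $E/V_1\cong H^0(X)=\Ff_2$. Since $H^n(X)\neq0$, we have $n=2d$ and there is some $Z\in\sZ^d$. This $Z$ has dimension $0$, so it is finite and equal to its fat open. It contains a fixed point, since $\phi\sigma([Z])\neq0$. That point has codimension $d$ in $X^\tau$, so $\dim X^\tau=d$.

Poincar\'e duality now gives $b_{2j}(X)=b_{2d-2j}(X)$ and $b_j(X^\tau)=b_{d-j}(X^\tau)$. Summing over $j\geq k$, we get
\[
\dim V_k+\dim V_{d+1-k}=\dim E=\dim W_k+\dim W_{d+1-k}
\qquad(0\leq k\leq d+1).
\]
These dimensions are finite and $V_j\subset W_j$ for all $j$, so $V_k=W_k$ in this range. For larger $k$ both spaces are zero. This proves the theorem. \qed

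\medskip
For the corollary in the introduction, note that the difference of its two sums is $\sum_{k\geq1}\dim(W_k/V_k)$. This is nonnegative, and it vanishes exactly when the two filtrations agree. We have just seen that this is equivalent to (C). \qed

\end{document}
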